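# Electric network and Hirota type $n$-simplex maps: construction and classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$-simplex maps, $n\ge4$, which extend the electric network and Hirota tetrahedron maps by means of auxiliary variables. We give a scheme that turns any tetrahedron map into an $n$-simplex map for every $n$. We then prove a converse, within a class of extensions containing the dominant electric network and Hirota type 4-simplex maps of Konstantinou-Rizos. In this class, a nonlinear coupling of all $n-3$ new arguments requires at least $n-3$ auxiliary variables. With exactly $n-3$, the electric network map has precisely $2^{n-3}$ such extensions, and the Hirota map has two $(n-3)$-parameter families. All of them are birational and arise from the scheme. In particular, there are exactly two coupled eight-dimensional electric network Bazhanov–Stroganov maps, and one of them has infinite order.

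## 1. Introduction

The Yang–Baxter equation, Zamolodchikov's tetrahedron equation [16] and the Bazhanov–Stroganov equation [2] are the cases $n=2,3,4$ of the $n$-simplex equation. Two basic set-theoretical solutions for $n=3$ are the Hirota map and the electric network (star–triangle) map [8, 9, 15]. It is natural to ask how they extend to larger $n$.

Several sources of higher solutions are known. They include affine solutions [6], amalgams and group extensions [1], and constructions from polygon equations [5, 10, 14]. Konstantinou-Rizos [12, 13] extended tetrahedron maps to 4-simplex maps by inserting an auxiliary variable in their Lax matrices. Chirkov and Konstantinou-Rizos [4] studied this approach for $3\times3$ matrices with free entries. In these three papers, free variables of a correspondence are fixed by hand, and the 4-simplex equation is checked by substitution.

The paper [13] contains five eight-dimensional extensions of the Hirota and electric network maps. Denote the coordinates used there on $\mathbb C^2$ by $(x_1,x_2)$.

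- In the coordinates $a=x_1x_2$, $b=x_1$, the first electric network map is the direct product of the trivial extension and a permutation of the $b$'s.
- In the coordinates $a=x_1/x_2$, $b=x_2$, the two involutive Hirota type maps permute the $b$'s and multiply the fourth $a$ by $b_1/b_2$.
- The two noninvolutive maps have a constant component, so they are not invertible.

In this paper we construct, for every $n$, birational extensions in which the original and auxiliary variables act nonlinearly on each other. For $n=4$, the electric network extensions are

$$
E_\pm:(a_1,b_1;a_2,b_2;a_3,b_3;a_4,b_4)\mapsto\Big(\frac{a_1a_2}{D},\frac{b_1b_2}{\Delta};\ D,\Delta;\ \frac{a_2a_3}{D},b_4;\ \pm\frac{a_4b_2}{\Delta},b_3\Big),\tag{1}
$$

where $D=a_1+a_3+a_1a_2a_3$ and $\Delta=b_1\pm a_4(1+b_1b_2)$.

Our main result, Theorem 5.1, shows that the construction uses the least possible number of variables and gives all coupled extensions with that number. It holds for the class of Definition 2.1, and assumes neither a Lax representation nor a bound on degrees. To our knowledge, no classification of these extensions was available, even for $n=4$.

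The construction uses two known ideas. Solving a simplex equation by a product of solutions of a lower one goes back to Carter and Saito [3]. Twisting a tetrahedron map by a symmetry is used as in Kassotakis [11, Theorem 2.3].

Section 2 fixes the notation and Section 3 presents the scheme. In Section 4 we apply it to the Hirota and electric network maps. Section 5 contains the classification, and Section 6 lists some open questions.

## 2. Preliminaries

### 2.1. Tetrahedron maps

A map $T:\mathcal A^3\to\mathcal A^3$ is a *tetrahedron map* if
$$
T^{123}T^{145}T^{246}T^{356}=T^{356}T^{246}T^{145}T^{123},\tag{2}
$$
where superscripts indicate the factors of $\mathcal A^6$ on which $T$ acts. The Hirota map ($\kappa=0$) and the electric network map ($\kappa=1$) are
$$
T_\kappa(x,y,z)=\Big(\frac{xy}{x+z+\kappa xyz},\ x+z+\kappa xyz,\ \frac{yz}{x+z+\kappa xyz}\Big).
$$
Both are involutive tetrahedron maps [9, 15], and $T_\kappa^{123}=T_\kappa^{321}$. The map $T_1$ commutes with the simultaneous change of sign of its arguments, and $T_0$ commutes with every simultaneous rescaling.

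By [9], $(u,v,w)=T_1(x,y,z)$ satisfies the local Yang–Baxter equation
$$
\mathrm L_{12}(u)\mathrm L_{13}(v)\mathrm L_{23}(w)=\mathrm L_{23}(z)\mathrm L_{13}(y)\mathrm L_{12}(x),\qquad 
\mathrm L(x)=\begin{pmatrix}x&1+\mathrm ix\\1-\mathrm ix&x\end{pmatrix}.\tag{3}
$$
Here $\mathrm L_{kl}$ acts on the summands $k,l$ of a direct sum.

### 2.2. $n$-simplex maps and extensions

Call the $(n-1)$-element subsets of $\{1,\dots,n+1\}$ *sites*, and place a variable from $\mathcal X$ at each site. Let $S:\mathcal X^n\to\mathcal X^n$. For a subset $K=\{k_1<\dots<k_n\}$, let $S_K$ act as $S$ on the sites contained in $K$, with the site $K\setminus\{k_{n+1-m}\}$ as its $m$-th argument, or *slot*. Then $S$ is an *$n$-simplex map* if
$$
S_{K_1}\cdots S_{K_{n+1}}=S_{K_{n+1}}\cdots S_{K_1},\tag{4}
$$
where $K_1<\dots<K_{n+1}$ in lexicographic order. For $n=3$ this is (2), and for $n=4$ it is the Bazhanov–Stroganov equation.

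We write $S(x_1,\dots,x_n)=(x_1',\dots,x_n')$. A *Lax representation* of a 4-simplex map is a local tetrahedron equation
$$
\mathrm K_{123}(x_1')\mathrm K_{145}(x_2')\mathrm K_{246}(x_3')\mathrm K_{356}(x_4')=\mathrm K_{356}(x_4)\mathrm K_{246}(x_3)\mathrm K_{145}(x_2)\mathrm K_{123}(x_1),\tag{5}
$$
where $\mathrm K$ is a $3\times3$ block matrix.

**Definition 2.1.** Let $n\geq4$ and $\mathcal X=\mathbb C^{1+d}$, with coordinates $x=(a,\mathbf b)$. An *extension of $T_\kappa$ with $d$ auxiliary variables* is a dominant rational $n$-simplex map on $\mathcal X$ such that:

- **(E1)** $(a_1',a_2',a_3')=T_\kappa(a_1,a_2,a_3)$;
- **(E2)** for $4\le j\le n$, the function $a_j'$ depends on $a_j$ and does not depend on $\mathbf b_3,\dots,\mathbf b_n$.

A slot $j\ge4$ is *coupled* if $a_j'/a_j$ depends on $a_j$. Two extensions are *equivalent* if they are conjugate by a birational transformation of $\mathcal X$ that preserves $a$.

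Nothing is assumed about the components $\mathbf b_m'$. The three dominant maps from [13] described in the introduction are extensions with $d=1$, and in none of them is the fourth slot coupled.

## 3. $n$-simplex extension scheme

**Step I.** Take a tetrahedron map $T$ on $\mathcal A$, and a map $F$ of $\mathcal B\times\mathcal B\times\mathcal A$ to itself such that
$$
F^{123}F^{145}F^{246}T^{356}=T^{356}F^{246}F^{145}F^{123}.\tag{6}
$$
The choice $\mathcal B=\mathcal A$, $F=T$ is always available.

**Step II.** Take commuting bijections $\psi_4,\dots,\psi_n$, each acting on both $\mathcal A$ and $\mathcal B$, such that $\psi_j\times\psi_j\times\psi_j$ commutes with $T$ and $F$. The choice $\psi_j=\mathrm{id}$ is always available.

**Step III.** Let $\mathcal X=\mathcal A\times\mathcal B^{n-3}$, with points $x=(a,b^{(4)},\dots,b^{(n)})$. Define $S$ by
$$
\begin{aligned}
&(a_1',a_2',a_3')=T(a_1,a_2,a_3),\\
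&(b_1^{(j)\prime},b_2^{(j)\prime},a_j')=F(b_1^{(j)},b_2^{(j)},\psi_ja_j), &&4\le j\le n,\\
&b_i^{(j)\prime}=\psi_j\psi_{i+1}^{-1}\,b_j^{(i+1)},\qquad b_j^{(i+1)\prime}=b_i^{(j)}, &&3\le i<j\le n.
\end{aligned}\tag{7}
$$
These operations act on disjoint groups of variables, and every variable belongs to one group.

**Theorem 3.1.** *The map (7) is an $n$-simplex map. It is birational if $T$, $F$ and the $\psi_j$ are birational.*

*Proof.* The second claim is clear. For the first, label the $n-2$ variables at a site $I$ by the decompositions $I=J\sqcup\{k,l\}$ with $l=\max I$. Put $j=n-\#\{p\in J:p<k\}$. The label $[J|k,l]$ denotes $a$ if $j=3$, that is, if $k>\max J$. Otherwise it denotes $b^{(j)}$, and we write $\psi_{J,k}=\psi_j$.

Then $S_K$ consists of one operation for each decomposition $K=J\sqcup\{u,v,w\}$ with $u<v<w=\max K$. Omitting $J$ from the labels, these operations are:

- if $u>\max J$, apply $T$ to $([u,v],[u,w],[v,w])$;
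- if $u<\max J<v$, apply $F\circ(\mathrm{id}\times\mathrm{id}\times\psi_{J,u})$ to the same triple;
- if $v<\max J$, replace $([u,w],[v,w])$ by $(\psi_{J,u}\psi_{J,v}^{-1}[v,w],\,[u,w])$.

They are the three lines of (7), for $(u,v)=(k_{n-2},k_{n-1})$, $(k_{n+1-j},k_{n-1})$ and $(k_{n+1-j},k_{n+1-i})$, respectively.

Variables with different $J$ never interact, so we may check (4) for one $J$ at a time. Let $c_1<c_2<c_3<c_4$ be the complement of $J$. The four sets $K\supset J$ occur in the lexicographic order of the triples $K\setminus J$. Let $e$ be the number of $c$'s exceeding $\max J$. If $e=0$ there are no variables, and if $e=4$ the equation is (2).

If $e=3$, the equation is (6) with each $F$ twisted by $\psi_{J,c_1}$. On both sides the three twists can be moved to the right, because their product commutes with $T^{356}$. What remains is (6).

If $e=2$, put $\psi=\psi_{J,c_1}$, $\tilde\psi=\psi_{J,c_2}$ and $\theta=\psi\tilde\psi^{-1}$. The variables are the pairs $Y=([c_1,c_3],[c_1,c_4])$ and $Z=([c_2,c_3],[c_2,c_4])$, together with $a=[c_3,c_4]$. Define $(\bar Z,\bar a)=F(Z,\tilde\psi a)$ and $(\bar Y,\hat a)=F(Y,\psi\bar a)$. One side applies these two maps and then the exchanges, giving $(\theta\bar Z,\bar Y,\hat a)$. The other side first produces $(\theta Z,Y,a)$. It gives the same result, since
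$$
F(\theta Z,\psi a)=(\theta\bar Z,\theta\bar a),\qquad F(Y,\tilde\psi\theta\bar a)=(\bar Y,\hat a).
$$

If $e=1$, there are three variables and three exchanges. Both sides send $(y_1,y_2,y_3)$ to $(\theta y_3,\theta y_2,y_1)$, where $\theta=\psi_{J,c_1}\psi_{J,c_3}^{-1}$. ∎

## 4. Hirota and electric network type $n$-simplex maps

In this section $\psi_j$ is multiplication by a constant $\epsilon_j$, and $\epsilon=(\epsilon_4,\dots,\epsilon_n)$.

### 4.1. Hirota type maps

Let $T=T_0$ and $\epsilon\in(\mathbb C^*)^{n-3}$. Denote by $H_\epsilon$ the map (7) with $F=T_0$. Denote by $\tilde H_\epsilon$ the map (7) with
$$
F=T_0^{213}:(b_1,b_2,a)\mapsto\Big(b_2+a,\ \frac{b_1b_2}{b_2+a},\ \frac{b_1a}{b_2+a}\Big).
$$

**Proposition 4.1.** *$H_\epsilon$ and $\tilde H_\epsilon$ are birational $n$-simplex maps.*

*Proof.* We only need (6) for $F=T^{213}$. Relabelling the factors in (2) gives
$$
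T^{356}T^{312}T^{514}T^{624}=T^{624}T^{514}T^{312}T^{356}.
$$
Conjugating by the involution $T^{356}$ and using $T^{ijk}=T^{kji}$, we obtain (6). ∎

**Remark 4.2.** Take $n=4$ and $\epsilon=1$, replace $b$ by $b/\delta$ in $H_1$, and let $\delta\to0$. Then $(b_1',b_2',a_4')$ tends to $(b_2,b_1,a_4b_2/b_1)$. With $a=x_1/x_2$ and $b=1/x_2$, the limit is the first Hirota type map of [13].

### 4.2. Electric network type maps

For $\epsilon\in\{\pm1\}^{n-3}$, denote by $E_\epsilon$ the map (7) with $T=F=T_1$. For $n=4$ these are the maps (1).

**Theorem 4.3.** *$E_\epsilon$ is a birational $n$-simplex map with the following properties.*

1. *It is an involution if all $\epsilon_j=1$, and it has infinite order otherwise.*
2. *If all $\epsilon_j$ are equal, the set on which all auxiliary variables equal $\mathrm i$ is invariant. On this set $E_\epsilon$ is $T_1\times\psi_4\times\dots\times\psi_n$.*
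3. *It has no proper quotient: there is no dominant rational $\pi:\mathcal X\to\mathcal Y$, with $0<\dim\mathcal Y<\dim\mathcal X$, such that $E_\epsilon$ descends to a rational map of $\mathcal Y^n$.*
4. *For $n=4$ it has a Lax representation (5).*

*Proof.* Theorem 3.1 gives the first sentence.

1. If all $\epsilon_j=1$, every operation in (7) is an involution. If $\epsilon_j=-1$, consider the operation $(b_1,b_2,a)\mapsto T_1(b_1,b_2,-a)$. It fixes $k=b_1b_2$, changes the sign of $m=b_2a$, and sends $b_2$ to $(k-m-km)/b_2$. Its square fixes $k$ and $m$, and multiplies $b_2$ by the nonconstant factor $(k+m+km)/(k-m-km)$.

2. This follows from $T_1(\mathrm i,\mathrm i,z)=(\mathrm i,\mathrm i,z)$. (The fixed point $(\mathrm i,\mathrm i,\mathrm i)$ is used in [7].)

3. Suppose $E_\epsilon$ descends along $\pi$ and $\dim\mathcal Y>0$. Let $\Omega$ be the span over $\mathbb C(\mathcal X)$ of the differentials of functions pulled back from $\mathcal Y$. For $\omega\in\Omega$, expand $\omega(x_m')$ in the differentials of the inputs. The part belonging to each slot $l$ must lie in the span of $\Omega(x_l)$.

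   If $\omega$ involves $db^{(j)}$, the slot $j$ part of $\omega(x_1')$ is a nonzero multiple of $da_j$, so $da\in\Omega$. Hence some $\omega\in\Omega$ involves $da$. For this $\omega$ and any $j\ge4$, the slot $j$ and slot 1 parts of $\omega(x_j')$ are nonzero multiples of $da_j$ and $db_1^{(j)}$. Thus $\Omega$ contains $da$ and all $db^{(j)}$, and $\dim\mathcal Y=\dim\mathcal X$.

4. For $E_+$, take $\mathrm L$ from (3) and $\mathrm G=1$. For $E_-$, replace $x$ by $\mathrm{diag}(x,-x)$ in $\mathrm L$, and let $\mathrm G$ exchange the two coordinates. In both cases (3) holds, $\mathrm L(0)$ exchanges the two summands, and conjugation by $\mathrm{diag}(\mathrm G,\mathrm G)$ sends $\mathrm L(x)$ to $\mathrm L(\epsilon x)$. Put $\hat{\mathrm L}=\mathrm{diag}(1,\mathrm G)\mathrm L$. Let the $k$-th block of $\mathrm K$ consist of two summands $k,k'$, and set
$$
\mathrm K(a,b)=\mathrm L_{1,2}(a)\,\hat{\mathrm L}_{1',3}(b)\,\mathrm L_{2',3'}(0).
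$$
Equation (5) splits into four local Yang–Baxter equations, on the triples $(1,2,4)$, $(1',3,5)$, $(2',3',6)$ and $(4',5',6')$. The first is (3) for $(a_1,a_2,a_3)$. Moving the factors $\mathrm G$ to the left turns the second into (3) for $(b_1,b_2,\epsilon a_4)$. The third holds because $(b_3',b_4')=(b_4,b_3)$. The fourth is the Yang–Baxter equation for transpositions. ∎

## 5. Classification of the extensions

The maps $E_\epsilon$, $H_\epsilon$ and $\tilde H_\epsilon$ are extensions with $d=n-3$ in which all the slots $4,\dots,n$ are coupled. We now prove the converse.

**Theorem 5.1.** *Let $S$ be an $n$-simplex extension of $T_\kappa$ with $d$ auxiliary variables.*

*(i) For every $j\ge4$ there are rational functions $\alpha_j\ne0$ and $\beta_j$ on $\mathcal X^2$ such that*
$$
\frac1{a_j'}=\frac{\alpha_j(x_1,x_2)}{a_j}+\beta_j(x_1,x_2).\tag{8}
$$
*If $\kappa=1$ and slot $j$ is not coupled, then $a_j'=\pm a_j$.*

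*(ii) At most $d$ slots are coupled.*

*(iii) Suppose that $d=n-3$ and that the slots $4,\dots,n$ are all coupled. If $\kappa=1$, then $S$ is equivalent to exactly one of the $2^{n-3}$ maps $E_\epsilon$. If $\kappa=0$, it is equivalent to exactly one of the maps $H_\epsilon$, $\tilde H_\epsilon$.*

The case $n=4$, $d=1$ gives the following.

**Corollary 5.2.** *An eight-dimensional 4-simplex extension of the electric network map either projects onto the trivial map $T_1\times(\pm\mathrm{id})$, or is equivalent to one of the two maps (1). In particular, $E_-$ is the only noninvolutive one that does not project in this way.*

### 5.1. Functional equations

Denote the factors $S_{K_1},\dots,S_{K_{n+1}}$ by $A_{12},A_{13},A_{23},B_3,\dots,B_n$. Thus $A_{kl}$ corresponds to $K=\{1,\dots,n-2,\ n-2+k,\ n-2+l\}$, and $B_m$ to the set omitting $n+1-m$. The sites are shared as follows:

- $A_{kl}$ acts on variables $(\xi_k,\xi_l,z^3_{kl},\dots,z^n_{kl})$;
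- $B_m$ has $z^m_{12},z^m_{13},z^m_{23}$ in its first three slots;
- for $i<j$, the site $w_{ij}$ common to $B_i$ and $B_j$ is slot $j$ of $B_i$ and slot $i+1$ of $B_j$.

*Route I* applies the factors in the listed order, and *route II* in the reverse order. Since $S$ is dominant, the coordinates of every intermediate state are algebraically independent.

Fix $j\ge4$ and drop this index from $\alpha_j,\beta_j$. Without arguments, $\alpha$ and $\beta$ are evaluated at $(x_1,x_2)$. We write $\alpha_{kl}=\alpha(\xi_k,\xi_l)$ and $\beta_{kl}=\beta(\xi_k,\xi_l)$, and put
$$
U=x_1',\qquad V=x_2',\qquad s=a_j'/a_j.
$$
The letter $\zeta$ denotes a further independent point of $\mathcal X$.

**Lemma 5.3.** *Formula (8) holds, and there are rational functions $\gamma,\bar\gamma$ on $\mathcal X^3$ such that*
$$
\alpha(U,\zeta)=\alpha(x_2,\zeta)\,\alpha s,\qquad \beta(U,\zeta)=\beta(x_2,\zeta)\,\alpha s+\gamma(x_1,x_2,\zeta)\,a_j',\tag{9}
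$$
$$
\alpha(\zeta,V)=\alpha(\zeta,x_1)\,\alpha s,\qquad \beta(\zeta,V)=\beta(\zeta,x_1)\,\alpha s+\bar\gamma(\zeta,x_1,x_2)\,a_j',\tag{10}
$$
$$
\alpha(V,U)\,\alpha=s^{-2},\qquad \beta(V,U)\,\alpha=\beta s^{-1},\tag{11}
$$
$$
(\gamma+\bar\gamma)(\xi_1,\xi_2,\xi_3)=\beta_{12}\beta_{23}+\kappa(\alpha_{12}\alpha_{23}-1).\tag{12}
$$

*Proof.* Let $p_m,q_m,r_m$ be the reciprocals of the $a$-components of $z^m_{12},z^m_{13},z^m_{23}$. A bar denotes the value on route II after all the factors $B_m$. By (E1),
$$
\bar p_m\bar q_m=p_mq_m,\qquad \bar q_m\bar r_m=q_mr_m,\qquad p_m\bar r_m=p_mq_m+\bar q_m\bar r_m+\kappa.\tag{13}
$$

By (E2), we can write $1/a_j'=\rho(x_1,x_2,\mathbf t)$ with $\mathbf t=(1/a_3,\dots,1/a_n)$. Let $\xi_k'$ and $\xi_k''$ be the values of $\xi_k$ after the first factor acting on it on routes I and II, respectively. Put
$$
\begin{aligned}
P&=\rho(\xi_1,\xi_2,\mathbf p),& Q&=\rho(\xi_1',\xi_3,\mathbf q),& R&=\rho(\xi_2',\xi_3',\mathbf r),\\
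\bar P&=\rho(\xi_1'',\xi_2'',\bar{\mathbf p}),& \bar Q&=\rho(\xi_1,\xi_3'',\bar{\mathbf q}),& \bar R&=\rho(\xi_2,\xi_3,\bar{\mathbf r}).
\end{aligned}
$$
Comparing the final $a$-components at the sites $z^j_{kl}$, we get
$$
\bar P\bar Q=PQ,\qquad \bar Q\bar R=QR,\qquad P\bar R=PQ+\bar Q\bar R+\kappa.\tag{14}
$$

*Dependence on the auxiliary variables.* Vary an auxiliary coordinate of some $z^m_{13}$. This leaves $P$, $Q$ and $\bar R$ unchanged, hence also $R$, by (14). The point $\xi_3'$ is the output $V$ of $A_{13}$, and the arguments of $A_{13}$ are independent of $\xi_2'$ and $\mathbf r$. Therefore $\rho(\zeta,V,\boldsymbol\tau)$, with $\boldsymbol\tau$ indeterminate, does not depend on $\mathbf b_3,\dots,\mathbf b_n$.

Next use the barred state as coordinates, and vary an auxiliary coordinate of $\bar z^m_{13}$. This leaves $P$, $\bar Q$ and $\bar R$ unchanged, hence also $\bar P$. So $\rho(U,\zeta,\boldsymbol\tau)$ does not depend on $\mathbf b_3,\dots,\mathbf b_n$ either.

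Consequently, over the field $\mathbb C(\xi_1,\xi_2,\xi_3)$, $Q$ is a function of $(\mathbf p,\mathbf q)$ and $\bar Q$ is a function of $(\bar{\mathbf q},\bar{\mathbf r})$.

*Separation of variables.* Put $e_m=p_mq_m$ and $\bar e_m=\bar q_m\bar r_m=p_m\bar r_m-\kappa-e_m$. Write $PQ=\Phi(\mathbf p,\mathbf e)$ and $\bar Q\bar R=\bar\Phi(\bar{\mathbf r},\bar{\mathbf e})$. Then
$$
P(\mathbf p)\,\bar R(\bar{\mathbf r})=\Phi(\mathbf p,\mathbf e)+\bar\Phi(\bar{\mathbf r},\bar{\mathbf e})+\kappa
$$
is an identity in the independent variables $\mathbf p,\mathbf e,\bar{\mathbf r}$.

Differentiation in $e_m$ gives $\Phi_{e_m}=\bar\Phi_{\bar e_m}$. Call this function $u_m$, and regard it as a function of $(\bar{\mathbf r},\bar{\mathbf e})$. Differentiation in $\bar r_l$ then gives
$$
\partial_{\bar r_l}u_m+p_l\,\partial_{\bar e_l}u_m=0.
$$
As $\mathbf p,\bar{\mathbf r},\bar{\mathbf e}$ are independent, $u_m$ depends on the $\xi$'s only. Hence
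$$
\Phi=\sum_m u_me_m+\Phi_0(\mathbf p),\qquad \bar\Phi=\sum_m u_m\bar e_m+\bar\Phi_0(\bar{\mathbf r}),
$$
$$
P\bar R=\sum_m u_m(p_m\bar r_m-\kappa)+\Phi_0+\bar\Phi_0+\kappa.\tag{15}
$$

It follows that $\partial_{p_l}P\cdot\partial_{\bar r_m}\bar R=u_m\delta_{lm}$. By (E2), $\partial_{p_j}P\neq0$. So $\bar R$ is affine in $\bar r_j$ and independent of the other $\bar r_m$. This proves (8). It also shows that $u_j=\alpha_{12}\alpha_{23}$ and that the other $u_m$ vanish.

*The identities.* Drop the index $j$ from $p,q,r,u$. Now (15) determines $\Phi_0$ and $\bar\Phi_0$ up to terms depending only on the $\xi$'s:
$$
PQ=upq+\alpha_{12}\beta_{23}\,p+\gamma,\qquad \bar Q\bar R=u\bar q\bar r+\beta_{12}\alpha_{23}\,\bar r+\bar\gamma,\tag{16}
$$
where $\gamma$ and $\bar\gamma$ satisfy (12). Substituting $Q=\alpha(\xi_1',\xi_3)q+\beta(\xi_1',\xi_3)$ and comparing coefficients of $q$ gives (9). In the same way, the second equation gives (10).

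Finally, apply (10) to $A_{13}$ with $\zeta=\xi_2'$, and use $\alpha(\xi_1',\xi_3)=up/P$:
$$
QR=\frac{upq}{P}\big(\alpha(\xi_2',\xi_1')\,r+\beta(\xi_2',\xi_1')\big)+\bar\gamma(\xi_2',\xi_1',\xi_3).
$$
On the other hand, (13), (14) and (16) give
$$
QR=uqr+\beta_{12}\alpha_{23}\Big(\frac{qr}{p}+q+\frac\kappa p\Big)+\bar\gamma(\xi_1,\xi_2,\xi_3).
$$
Since $P=\alpha_{12}p+\beta_{12}$, the coefficients of $qr$ and $q$ yield (11). ∎

### 5.2. Proof of parts (i) and (ii)

By (8), $s=1/(\alpha+\beta a_j)$. So slot $j$ is coupled exactly when $\beta\ne0$.

If $\beta=0$, then (9) and (10) give $\gamma=\bar\gamma=0$. For $\kappa=1$, equation (12) becomes $\alpha(\xi_1,\xi_2)\alpha(\xi_2,\xi_3)=1$. This forces $\alpha=\pm1$, which completes (i).

Let $\Lambda=\mathbb C(x_1,x_2)$. For each coupled slot put $\phi_j=\alpha_j(\cdot,\zeta_0)$, where $\zeta_0$ is a general point. By (9), $\phi_j(U)$ is a nonconstant Möbius function of $a_j$ with coefficients in $\Lambda$. By (E1), $a(U)$ is such a function of $a_3$. Hence $a$ and the $\phi_j$ are algebraically independent functions on $\mathcal X$. Since $\dim\mathcal X=1+d$, this proves (ii). ∎

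### 5.3. Proof of part (iii)

**Step 1: coordinates.** We have just seen that
$$
\Lambda\big(a(U),\phi_4(U),\dots,\phi_n(U)\big)=\Lambda(a_3,\dots,a_n).
$$
So $\mathbb C(\mathcal X^n)$ is purely transcendental over $\mathbb C(a(U),\phi_4(U),\dots,\phi_n(U))$. The coordinates of $U$ are algebraic over the latter field, because $\dim\mathcal X=n-2$. They therefore belong to it.

Thus $(a,\phi_4,\dots,\phi_n)$ are birational coordinates on $\mathcal X$, and we may take $b^{(j)}=\phi_j$. The coordinates of $U$ are then algebraically independent over $\Lambda$, and they do not depend on $\mathbf b_3,\dots,\mathbf b_n$.

**Step 2: the second line of (7).** By (9), the ratio $\alpha_j(U,\zeta)/b^{(j)}(U)$ lies in $\Lambda(\zeta)$. Since $U$ is generic over this field, $\alpha_j(x,\zeta)=b^{(j)}(x)\chi_j(\zeta)$ for some function $\chi_j$. By (10), $\chi_j(V)$ is a nonconstant Möbius function of $a_j$ over $\Lambda$. Also, $a(V)$ is such a function of $a_3$. So $V$ too is generic over $\Lambda$.

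Fix $j$ and omit it. We have
$$
b(U)=b(x_2)\,\alpha s,\qquad \chi(V)=\chi(x_1)\,\alpha s,\qquad a_j'=(1-\alpha s)/\beta.
$$
Hence (9) shows that $\beta(x,y)$ is affine in $b(x)$, and (10) shows that it is affine in $\chi(y)$. So, for some constants $k_1,\dots,k_4$,
$$
\beta(x,y)=k_1b(x)\chi(y)+k_2b(x)+k_3\chi(y)+k_4 .
$$
Equations (11) become
$$
b(V)\chi(U)=\frac1{\alpha s^{2}},\qquad \frac{k_1}{s^{2}}+\alpha\big(k_2b(V)+k_3\chi(U)\big)+k_4\alpha=\frac\beta s.\tag{17}
$$

Here $s$ is transcendental over $\Lambda$ and $\beta\ne0$, so $(k_2,k_3)\neq(0,0)$. Eliminating $b(V)$ shows that $\chi(U)$ is algebraic over $\Lambda(s)=\Lambda(b(U))$. Therefore $\chi=g(b)$ for a rational function $g$ of one variable, and $b(V)\in\Lambda(s)$.

The composite $g(b(V))=\chi(V)$ has degree one in $s$. So $g$ has degree one, and $b(V)$ and $\chi(U)$ both have degree one in $s$. By (17), their product has a double pole at $0$ and a double zero at $\infty$. Each is therefore a multiple of $1/s$. It follows that $g(b)=\mu/b$ for some $\mu\in\mathbb C^*$, and then (17) gives $k_1=k_4=0$.

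Writing $b_m=b(x_m)$ and renaming the constants, we have
$$
\alpha=\mu\frac{b_1}{b_2},\qquad \beta=\nu b_1+\frac{\lambda}{b_2},\qquad b_1'=\mu b_1s,\qquad b_2'=\frac{b_2}{\mu s},\tag{18}
$$
with $(\lambda,\nu)\neq(0,0)$.

Put $y_k=b(\xi_k)$. Setting $s=0$ in (9) and (10) gives $\gamma=\lambda\beta_{12}/y_3$ and $\bar\gamma=\nu y_1\beta_{23}$. Then (12) reduces to
$$
\lambda\nu\,(y_1/y_3-1)=\kappa\,(\mu^2y_1/y_3-1).
$$
Hence $\lambda\nu=\kappa=\kappa\mu^2$. Put $\epsilon_j=1/\mu$. After rescaling $b$, two cases remain.

- $(\lambda,\nu)=(1,\kappa)$. Then (8) and (18) say that $(b_1',b_2',a_j')=T_\kappa(b_1,b_2,\epsilon_ja_j)$. If $\kappa=1$, then $\epsilon_j=\pm1$.
- $\kappa=0$ and $(\lambda,\nu)=(0,1)$. After the change $b\mapsto1/b$, they say that $(b_1',b_2',a_j')=T_0^{213}(b_1,b_2,\epsilon_ja_j)$. We postpone this change until the end of Step 3.

**Step 3: the third line of (7).** Fix $3\le i<j\le n$. Let $\mu,\lambda,\nu$ be the constants of slot $j$, and let
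$$
M(y_1,y_2):t\mapsto\mu\frac{y_1}{y_2}t+\nu y_1+\frac{\lambda}{y_2}.
$$
A tilde denotes the corresponding objects for slot $i+1$.

Let $Y_1,Y_2$ be the $b^{(j)}$-components of $z^i_{12},z^i_{13}$. Let $Z_1,Z_2$ be the $b^{(i+1)}$-components of $z^j_{12},z^j_{13}$. Primes denote their values after $A_{12}$ and $A_{13}$ on route I. Comparing the final $a$-components at $w_{ij}$, we find
$$
\tilde M(Z_1',Z_2')\circ M(Y_1',Y_2')=M(Y_1,Y_2)\circ\tilde M(Z_1,Z_2).\tag{19}
$$

Clearly $Y_1',Z_1'$ do not depend on $Y_2,Z_2$. By Step 1, $\xi_1'$ does not depend on $Y_1,Z_1$, so neither do $Y_2',Z_2'$. Put $\Pi_k=Y_kZ_k$. The linear terms of (19) give
$$
Y_1'Z_1'/\Pi_1=Y_2'Z_2'/\Pi_2=:h,
$$
so $h$ is independent of all four variables $Y_k,Z_k$. The constant terms, multiplied by $\Pi_2$, give
$$
\Big(\tilde\mu\nu\Pi_1+\frac{\tilde\lambda}h\Big)Y_2'+\Big(\tilde\nu\Pi_2+\frac{\tilde\mu\lambda}h\Big)Z_1'=(\mu\tilde\nu\Pi_1+\lambda)Z_2+(\nu\Pi_2+\mu\tilde\lambda)Y_1.\tag{20}
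$$

If $(\lambda,\nu;\tilde\lambda,\tilde\nu)=(1,0;0,1)$, then (20) makes $Z_1'$ depend on $Y_2$. If it equals $(0,1;1,0)$, then (20) makes $Y_2'$ depend on $Z_1$. Both are impossible. So the same case of Step 2 occurs in all slots, and $(\tilde\lambda,\tilde\nu)=(\lambda,\nu)$.

As a function of $Y_1,Z_1$, the output $Z_1'$ is now, by (20), a linear combination of $1,Y_1,\Pi_1$ in which $Y_1$ occurs. Likewise, as a function of $Y_2,Z_2$, the output $Y_2'$ is a linear combination of $1,Z_2,\Pi_2$ in which $Z_2$ occurs. Since $A_{12}$ and $A_{13}$ are the same map at generic arguments, $Z_2'$ and $Y_1'$ have the corresponding forms.

The product of the polynomials $Y_k'$ and $Z_k'$ is the monomial $h\Pi_k$. Hence
$$
Y_k'=c_kZ_k,\qquad Z_k'=\hat c_kY_k,\qquad c_k\hat c_k=h,
$$
with coefficients independent of the four variables. Comparing coefficients in (20) gives
$$
\tilde\mu\nu c_2=\mu\nu,\qquad \nu\hat c_1=\nu,\qquad \lambda\hat c_2=\lambda,\qquad \mu\lambda c_1=\tilde\mu\lambda.
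$$

Again $c_1$ and $c_2$ are generic values of one function, and so are $\hat c_1$ and $\hat c_2$. If $\lambda=1$, we obtain $\hat c_k=1$ and $c_k=\tilde\mu/\mu=\epsilon_j/\epsilon_{i+1}$. If $\lambda=0$, we obtain $\hat c_k=1$ and $c_k=\mu/\tilde\mu$, which becomes $\epsilon_j/\epsilon_{i+1}$ after the change $b\mapsto1/b$. In both cases this is the third line of (7). So $S$ is equivalent to $E_\epsilon$, $H_\epsilon$ or $\tilde H_\epsilon$.

**Step 4: the maps are inequivalent.** The functions $\alpha_j$ and $\beta_j$ on $\mathcal X^2$ do not depend on the choice of auxiliary coordinates, and $\alpha_j(x,x)=1/\epsilon_j$. Moreover, $\beta_j$ depends only on $x_2$ for $H_\epsilon$, and only on $x_1$ for $\tilde H_\epsilon$. ∎

**Remark 5.4.** Theorem 5.1 is false without (E2). On pairs $(a,\tilde a)$, apply $T_1\times T_1$ in the first three slots, and exchange $a_4$ and $\tilde a_4$. This is a 4-simplex map, because the exchange is a symmetry of $T_1\times T_1$. With $b=\tilde a-a$, it satisfies (E1) and has $a_4'=a_4+b_4$, contrary to (8).

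## 6. Conclusions

We gave a scheme extending any tetrahedron map to all the higher simplex equations. For the electric network map it produces birational extensions of infinite order with no proper quotient. For $n=4$ these have a Lax representation and the same dimension as the maps of [13].

Theorem 5.1 shows that, in the class of Definition 2.1, the scheme is optimal in the number of variables and exhaustive at that number. In particular, the splitting of (7) into operations on disjoint groups of variables is forced by the $n$-simplex equation.

The following questions remain open.

- Describe all extensions with $d>n-3$. Lemma 5.3 holds for every $d$ and is a possible starting point.
- Decide whether dropping (E2) admits eight-dimensional maps essentially different from the one in Remark 5.4.
- Classify the uncoupled Hirota type extensions, in which $a_j$ is only rescaled.
- Prove analogous uniqueness theorems for the other tetrahedron maps of [9, 15], and for noncommutative variables.
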